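# The Nash problem for rational varieties with a torus action of complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the image of the Nash map for every normal rational variety with a torus action of complexity one, in any dimension, by a finite criterion on lattice points. We also determine the divisors that appear on all equivariant divisorial desingularizations, and all inclusions between the arc families of invariant valuations. These inclusions are governed by branched covers of the projective line. As an application, the Nash map is bijective for all hypersurfaces $z_1^{p_1}\cdots z_m^{p_m}+h_q(x,y)=0$ with $h_q$ homogeneous and reduced.

## 1. Introduction

Let $X$ be a normal variety over an algebraically closed field $k$ of characteristic zero. A *desingularization* is a proper birational morphism $\pi:Y\to X$, with $Y$ smooth, that is an isomorphism over the smooth locus. It is *divisorial* if $\pi^{-1}(\operatorname{Sing}X)$ has pure codimension one. We identify a prime divisor over $X$ with its valuation. The divisor is *essential* if its centre on every desingularization is an irreducible component of $\pi^{-1}(\operatorname{Sing}X)$.

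Let $X_\infty$ be the arc space, and let $X_\infty^s$ be the set of arcs centred in $\operatorname{Sing}X$. The order of vanishing along the generic arc of an irreducible component of $X_\infty^s$ is the valuation of an essential divisor [Nas95, IK03]. This defines the *Nash map*, which is injective. The elements of its image are the *Nash valuations*. The Nash problem asks whether the map is surjective and, more generally, what its image is.

The map is bijective for toric varieties [IK03]. Leyton-Álvarez [Ley11] proved bijectivity for the quasi-rational surfaces $z^p+h_q(x,y)=0$ with $p,q$ coprime, and Fernández de Bobadilla and Pe Pereira [FP12] proved it for all surfaces. It fails in dimension at least three [IK03, dF13, JK13]. There, terminal valuations are known to be Nash valuations [dFD16], and the image is known for singularities of type $cA$ and $cA/r$ [JK13, Che19].

Bourqui, Langlois and Mourtada [BLM22] studied varieties with an effective action of a torus of dimension $\dim X-1$, that is, of *complexity one*. For *non-rational* varieties of this kind they proved bijectivity and described the inclusions between invariant arc families. We treat the rational case, which contains both the surfaces of [Ley11] and the counterexample of [JK13].

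Let $h_q(x,y)$ be a homogeneous polynomial of degree $q\ge2$ without repeated factors. For positive integers $\mathbf p=(p_1,\dots,p_m)$, put
$$S(\mathbf p,h_q)=\{z_1^{p_1}\cdots z_m^{p_m}+h_q(x,y)=0\}\subset\mathbb A^{m+2}.$$

**Theorem 1.1.** *The Nash map of $S(\mathbf p,h_q)$ is bijective for all $m$, $\mathbf p$ and $h_q$.*

The main theorem of [Ley11] is the case $m=1$, $\gcd(p_1,q)=1$. The statement becomes false for weighted homogeneous polynomials in $x,y$, by [JK13], and for forms in four variables, by [IK03].

Theorem 1.1 comes from a general criterion. Let $X=\operatorname{Spec}R$ be normal and rational, with a complexity one action of a torus $T$. Assuming $X$ affine loses nothing, since invariant affine open sets cover any normal $T$-variety [Sum74]. Let $M$ and $N$ be the character and cocharacter lattices. By [AH06],
$$R=\bigoplus_{\mu\in\sigma^\vee\cap M}H^0\Big(\mathbb P^1,\sum_{j=1}^r\min\langle\Delta_j,\mu\rangle\,Q_j\Big)\chi^\mu. \tag{1.1}$$
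Here $\sigma\subset N_{\mathbb Q}$ is a pointed cone, $Q_1,\dots,Q_r\in\mathbb P^1$ are distinct *marked points*, and the $\Delta_j$ are polyhedra with recession cone $\sigma$ such that $\sum\Delta_j\subsetneq\sigma$. An empty $\Delta_j$ is allowed and gives the coefficient $+\infty$. One can always add a marked point with $\Delta_j=\sigma$, and we assume $r\ge2$.

Let $e_1,\dots,e_r$ be the basis of $\mathbb Z^r$, and put $\mathbf e=e_1+\dots+e_r$. A vector $v=a+be_j\in N\oplus\mathbb Z^r$ with $b\ge0$ defines the invariant valuation
$$v\Big(\sum f_\mu\chi^\mu\Big)=\min_\mu\big(\langle a,\mu\rangle+b\operatorname{ord}_{Q_j}f_\mu\big).$$
Every invariant integer-valued valuation has this form, after adding a marked point if necessary. We call $b(v)=b$ the *height* of $v$. We say that $v$ *lies over* $Q_j$ if $b>0$, and that $v$ is *horizontal* if $b=0$.

The vectors $a+be_j$ that are nonnegative on $R$ form the monoid $\mathcal C_j$ of lattice points in the cone spanned by $\sigma$ and $\Delta_j+e_j$. Put $\mathcal C=\bigcup_j\mathcal C_j$. An element of $\mathcal C$ is *singular* if its centre lies in $\operatorname{Sing}X$.

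A *decomposition of degree $d\ge0$* of $v\in\mathcal C$ is an equality
$$v+d\,\mathbf e=v_0+\dots+v_n,\qquad v_i\in\mathcal C\setminus\{0\},\qquad n=(r-2)d+1. \tag{1.2}$$
We call it:

- *singular* if one of its terms is singular;
- *cyclic* if $d=0$ or if, for $r-2$ of the indices $j$, it has $d$ equal terms of height one over $Q_j$;
- *realizable* if $d=0$ or if there is a morphism $\Phi:\mathbb P^1\to\mathbb P^1$ of degree $d$ as follows. The preimages of the marked points can be numbered $\theta_0,\dots,\theta_n$ so that $v_i$ lies over $\Phi(\theta_i)$. Moreover, $b(v_i)$ equals the ramification index at $\theta_i$, except for at most one $i$, for which it is larger.

Finally, call a divisor *$T$-essential* if it is an exceptional divisor of every equivariant divisorial desingularization. Essential divisors are $T$-essential.

**Theorem 1.2.** *(a) The Nash valuations of $X$ are exactly the singular elements of $\mathcal C$ that have no singular decomposition.*

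*(b) The $T$-essential divisors are exactly the singular elements of $\mathcal C$ that have no singular cyclic decomposition.*

Both criteria are finite. Only finitely many singular elements survive the test in degree zero, by Dickson's lemma, and each has finitely many decompositions.

For $v\in\mathcal C$, let $N_v\subset X_\infty$ be the closure of the set of arcs that induce the valuation $v$.

**Theorem 1.3.** *Let $v,v'\in\mathcal C\setminus\{0\}$. Then $N_v\subset N_{v'}$ if and only if there is a chain $v'=v^{(0)},\dots,v^{(l)}=v$ in which each $v^{(i-1)}$ is a term of a realizable decomposition of $v^{(i)}$.*

By the Riemann–Hurwitz formula, a morphism $\Phi$ as above is branched only over the marked points. Realizability is therefore a finite condition on permutations of $d$ letters, by Riemann's existence theorem. It cannot be omitted from Theorem 1.3 (Example 4.2), although it is absent from Theorem 1.2.

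The Nash map is bijective whenever the two sets in Theorem 1.2 agree. We do not prove the converse, because we do not decide whether every $T$-essential divisor is essential.

The use of one-parameter families of arcs, or *wedges*, goes back to Lejeune-Jalabert [Lej80] and Reguera [Reg06]. The partition of the arc space by order vectors follows [Ish04, BLM22]. Factoring the coordinates of a wedge is the method of [Ley11] and [JK13]. We combine it with a local form of the Mason–Stothers inequality [Sto81], and use Krull's height theorem for the converse.

Section 2 proves Theorems 1.2 and 1.3. Section 3 proves Theorem 1.1, and Section 4 gives two examples.

## 2. The Nash problem for rational varieties of complexity one

### 2.1. Monomials and arcs

Let $\phi:X\dashrightarrow\mathbb P^1$ be the quotient map. Let $\ell_j$ be a linear form vanishing at $Q_j$, and let $C^\circ$ be the complement of the marked points.

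A *monomial* is a function $g=\chi^\mu\prod\ell_j^{n_j}$ with $\sum n_j=0$. For any $v=a+\sum b_je_j\in N\oplus\mathbb Z^r$, put $v(g)=\langle a,\mu\rangle+\sum b_jn_j$. The vectors that vanish on all monomials are the multiples of $\mathbf e$. Write $v\ge v'$ if $v(g)\ge v'(g)$ for every monomial $g\in R$.

Since $r\ge2$, the sections of a divisor supported on the marked points are spanned by products of powers of the $\ell_j$. Hence $R$ is spanned by monomials, and so is the ideal of the centre of any element of $\mathcal C$. This gives:

**(2.1)** *If $v=a+be_j$ with $b\ge0$, and $v\ge v_0$ for some $v_0\in\mathcal C$, then $v\in\mathcal C_j$. If $v_0$ is singular, so is $v$.*

The divisor in (1.1) has large degree when $\mu$ is deep inside $\sigma^\vee$. So finitely many monomials of $R$ generate the group of all monomials. Let $g_0$ be their product. Then $X^\circ=\{g_0\ne0\}$ equals $C^\circ\times T$, and:

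**(2.2)** *If $v\ge v'$ are distinct elements of $\mathcal C$, then $v(g_0)>v'(g_0)$.*

A $K$-arc with generic point in $X^\circ$ is given by a primitive vector $\xi\in K[[t]]^2$, defined up to a unit, and a point $\lambda\in T(K((t)))$. Its *order vector* is
$$\operatorname{ord}\lambda+\sum_j\operatorname{ord}\ell_j(\xi)\,e_j\in\mathcal C.$$
Let $X_\infty(v)$ be the set of arcs with order vector $v$. For $v=a+be_1\in\mathcal C_1$, these arcs are
$$\ell_1(\xi)=t^bu_1,\qquad \ell_2(\xi)=u_2,\qquad\lambda=t^a\lambda_0. \tag{2.3}$$
Here $u_1,u_2$ are units, $\lambda_0\in T(K[[t]])$, and $\ell_j(\xi)(0)\ne0$ for $j\ge3$.

Thus $X_\infty(v)$ is irreducible. Its generic arc induces an invariant valuation that agrees with $v$ on the functions $f\chi^\mu$, and so equals $v$. The closure of $X_\infty(v)$ is therefore $N_v$.

**Lemma 2.1.** *An arc in $X_\infty(v)$ is centred in $\operatorname{Sing}X$ if and only if $v$ is singular.*

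*Proof.* It suffices to show that the answer is the same for all arcs in $X_\infty(v)$, taken over an algebraically closed field.

If $b(v)>0$, rescale $t$ and translate by $T$ so that $u_1(0)=u_2(0)$ and $\lambda_0(0)=1$. This fixes the leading coefficient of every monomial. Hence all the centres lie in one orbit.

Suppose $b(v)=0$. Let $G$ be the group generated by the monomials $g\in R$ with $v(g)=0$, which are those not vanishing at the centre. If the weight map $G\to M$ is injective, the centres again lie in one orbit.

Otherwise some nonconstant function on $\mathbb P^1$ is a unit at the centre. By normality $\phi$ is defined there, and its value lies in $C^\circ$. Near the centre, $X$ is then $\operatorname{Spec}R[\ell_i/\ell_j]=C^\circ\times U_\sigma$, where $U_\sigma$ is the toric variety of $\sigma$. The centre projects to the orbit of $U_\sigma$ determined by $v$. ∎

The generic arc of a component of $X_\infty^s$ induces a valuation, so it has an order vector. Consequently **the components of $X_\infty^s$ are the maximal sets among the $N_v$ with $v$ singular**.

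If a marked point $Q_{r+1}$ is added, the new elements of $\mathcal C$ are the $a+be_{r+1}$ with $a\in\sigma\cap N$. By Lemma 2.1, such an element is singular exactly when $a$ is.

### 2.2. Equivariant desingularizations and proof of Theorem 1.2(b)

Choose two indices, say $1$ and $2$, and vectors $w_j\in N+e_j$ for $j\ge3$. The monomials on which all the $w_j$ vanish are the characters of a torus that contains $T$ and is birational to $X$. This torus is the union of $X^\circ$ and the divisors $w_j$. We call it a *toric structure*. Its cocharacter lattice is
$$L=(N\oplus\mathbb Z^r)/\langle\mathbf e,w_3,\dots,w_r\rangle.$$
Each class has a unique representative $a+be_1$ or $a+be_2$ with $b\ge0$, and this is the corresponding toric valuation. For these representatives, the relation $v=v_1+v_2$ in $L$ means
$$v+d\,\mathbf e=v_1+v_2+d(w_3+\dots+w_r). \tag{2.4}$$
Here $d=\min(b(v_1),b(v_2))$ if $v_1,v_2$ lie over different points, and $d=0$ otherwise. Up to renumbering, the cyclic decompositions are the equalities (2.4) with all terms in $\mathcal C\setminus\{0\}$. When $d=0$ the $w_j$ are not terms and are arbitrary.

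Adding a marked point does not change whether a given $v\in\mathcal C$ has a singular cyclic decomposition. In one direction, take $w_{r+1}=e_{r+1}$. In the other, only $d\ge1$ needs attention. A term $w_{r+1}=a+e_{r+1}$ is removed by adding $da$ to $v_1$. If instead $v_2=a+de_{r+1}$, replace $v_2$ and the $d$ copies of one $w_j$ by the single term $a+dw_j$. By (2.1), a singular term remains. So we add marked points freely in this subsection.

We use the classification of smooth affine varieties of complexity one [LS13, §5] in the following form. Let $c$ be the generic point of an invariant subvariety of a smooth equivariant model of $X$.

**(I)** If $\phi$ is defined at $c$, the invariant prime divisors through $c$ give a regular system of parameters at $c$ and form part of a basis of some $N\oplus\mathbb Ze_j$. The invariant integer-valued valuations centred at $c$ are their combinations with positive integer coefficients.

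**(II)** Otherwise, a neighbourhood of $c$ is a smooth affine toric variety for some toric structure, and $c$ is the generic point of its closed orbit. The invariant prime divisors through $c$ are the coordinate divisors and the closures of the fibres of $\phi$ in the torus. The latter are defined by binomials.

**Proposition 2.2.** *A primitive singular $v\in\mathcal C$ that is not $T$-essential has a singular cyclic decomposition.*

*Proof.* Take an equivariant divisorial desingularization on which $v$ is not a divisor. Blow up the centre of $v$ repeatedly, discarding singular loci. After finitely many steps $v$ becomes a divisor [KM98, Lemma 2.45].

Just before the last step, $v$ is the order of vanishing at a point $c$ of codimension at least two. This point lies on an invariant prime divisor $E$ that maps into $\operatorname{Sing}X$.

In case (I), $v=E+(v-E)$ is a singular decomposition of degree zero.

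In case (II), $v$ is the sum in $L$ of the coordinate divisors. If $E$ is one of them, apply (2.4) with $v_1=E$. Otherwise $E$ is some $w_j$. Then let $v_1$ be the sum of the coordinate divisors over $Q_1$, and $v_2$ the sum of the others. This gives $d\ge1$, so $E$ is a term. ∎

**Lemma 2.3.** *If $v$ has a singular cyclic decomposition, it has one in which every nonsingular term is a prime divisor of $X$.*

*Proof.* Let $v_0$ be a singular term of (2.4). Every nonsingular term $w$ satisfies $v-w\ge v_0$.

Suppose first that the centre on $X$ of some nonsingular term $w$ is of type (II). Use the toric structure at that centre. Its divisors $w_j'$ are prime divisors of $X$. There are coordinate divisors over both of its special points; let $E$ be one of least positive height.

The valuation $w$ is at least $1$ on each coordinate, hence at least $b(E)$ on each binomial. Factoring monomials at the centre gives
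$$w\ge E+b(E)\sum w_j'.$$
If $v$ lies over the same point as some $w_j'$, use $v=(v-w_j')+w_j'$. Otherwise $v$ is toric for this structure, and we write
$$v+d'\mathbf e=E+v'+d'\sum w_j',\qquad d'\le b(E).$$
The remaining term, $v-w_j'$ or $v'$, is $\ge v_0$. By (2.1) it belongs to $\mathcal C$ and is singular.

Now suppose that all nonsingular terms have centres of type (I). Each is then a sum of prime divisors of $X$ within one $\mathcal C_j$. If one of the summands $E$ is horizontal, use $v=(v-E)+E$.

If none is horizontal, the nonsingular terms $w_j$ are prime divisors, since they have height one. Suppose that $v_1$, say, is nonsingular and is not a prime divisor. Choose one of its summands $E$, and write
$$v+d'\mathbf e=E+v'+d'\sum w_j$$
in the original toric structure. Since $b(E)<b(v_1)$, either $d'=d=0$ or $d'<d$. Modulo $\mathbf e$ we have
$$v'=(v_1-E)+v_2+(d-d')\sum w_j\ge v_0.$$
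So $v'$ is singular, and this decomposition has the required form. ∎

**Proposition 2.4.** *A primitive $v$ with a singular cyclic decomposition is not $T$-essential.*

*Proof.* Choose (2.4) as in Lemma 2.3. The vectors $v_1,v_2$ are linearly independent in $L$. Indeed, they cannot span the same ray, because $v$ is primitive. If they spanned opposite rays, a positive combination of terms would be a multiple of $\mathbf e$, contrary to (2.2).

Let $U_0$ be the affine toric variety of the cone they span. If $d=0$, then $\phi$ is a morphism on $U_0$, and we remove its fibres over $Q_3,\dots,Q_r$. All prime divisors in $U_0\setminus X^\circ$ belong to $\mathcal C$, so $U_0\to X$ is a morphism.

Subdivide the cone by its Hilbert basis. The primitive vector $v=v_1+v_2$ is not in this basis, so it is interior to a regular two-dimensional cone. Let $U$ be the corresponding smooth chart over $U_0$. The centre of $v$ on $U$ has codimension two.

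This centre lies on a divisor mapping into $\operatorname{Sing}X$. If the cone was subdivided, the chart has a new ray, which has the same centre on $U_0$ as $v$. If it was not, each term of (2.4) is a multiple of a divisor through the centre, and one term is singular. Remove from $U$ the components of the preimage of $\operatorname{Sing}X$ of codimension at least two. They do not contain the centre of $v$.

Every prime divisor of $U$ either maps into $\operatorname{Sing}X$ or is a divisor of $X$. By purity of the exceptional locus and Zariski's main theorem, $U\to X$ is an open immersion over the smooth locus of $X$.

Glue $U$ to that smooth locus, and take an equivariant completion over $X$ [Sum74]. Blow up the reduced preimage of $\operatorname{Sing}X$, and desingularize equivariantly. The result is an equivariant divisorial desingularization containing $U$, and $v$ is not a divisor on it. ∎

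*Proof of Theorem 1.2(b).* A $T$-essential divisor is invariant and singular. It belongs to $\mathcal C$, because a singular valuation $a+be_{r+1}$ over an added point has the singular decomposition with terms $a$ and $be_{r+1}$.

A non-primitive singular element also has a singular decomposition of degree zero. For primitive elements, apply Propositions 2.2 and 2.4. ∎

### 2.3. Proof of Theorems 1.2(a) and 1.3

Consider an equality
$$v+d\,\mathbf e=v_0+\dots+v_n,\qquad v_i\in\mathcal C\setminus\{0\},$$
where $n$ is now arbitrary. Number the marked points so that $v\in\mathcal C_1$, and write $\ell_j=c_j\ell_1+c_j'\ell_2$.

Let $A$ be a domain over $k$, and let $\tau_0,\dots,\tau_n\in A$. Put
$$P_j=\prod_{v_i\text{ over }Q_j}(t-\tau_i)^{b(v_i)}.$$
Then $\deg P_1=d+b(v)$, and $\deg P_j=d$ for $j\ge2$. Suppose that units $u_1,\dots,u_r\in A[[t]]$ satisfy
$$u_jP_j=c_ju_1P_1+c_j'u_2P_2\qquad(j\ge3). \tag{2.5}$$

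Let $a_i$ be the component of $v_i$ in $N$, and take $\lambda_0\in T(A[[t]])$. The formulas $\ell_j(\xi)=u_jP_j$ and $\lambda=\lambda_0\prod(t-\tau_i)^{a_i}$ act on monomials by
$$g\longmapsto(\text{unit})\cdot\prod_i(t-\tau_i)^{v_i(g)}. \tag{2.6}$$
They therefore define a homomorphism $R\to A[[t]]$, that is, a morphism $\operatorname{Spec}A\to X_\infty$. At a point of $\operatorname{Spec}A$, the order vector is congruent modulo $\mathbf e$ to the sum of those $v_i$ for which $\tau_i$ vanishes.

We need a parameter space of finite type. Put $\tau_0=0$, $\lambda_0=1$ and $\nu=1+\sum\deg P_j$. Let $Z$ be the scheme of tuples $(\tau_1,\dots,\tau_n,u_1,u_2)$ such that:

- $u_1,u_2$ are polynomials of degree less than $\nu$;
- for $j\ge3$, $P_j$ divides the right side of (2.5), with quotient $u_j$;
- $u_j(0)\neq0$ for all $j$.

The divisibility conditions are $(r-2)d$ equations. By Krull's theorem, every irreducible component $Z'$ of $Z$ satisfies
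$$\dim Z'\ge2\nu+n-(r-2)d,\qquad\text{whereas}\qquad\dim\{\tau_1=\dots=\tau_n=0\}\le2\nu. \tag{2.7}$$
The second locus is nonempty: take general constants for $u_1,u_2$.

**Proposition 2.5.** *If $v_0$ is a term of a realizable decomposition of $v$, then $N_v\subset N_{v_0}$.*

*Proof.* Take an arc (2.3) in $X_\infty(v)$ over an algebraically closed field $K$, and keep its $u_1,u_2,\lambda_0$. It suffices to find distinct $\tau_0,\dots,\tau_n\in sK[[s]]$ with the following property:

$(*)$ For $j\ge3$ and $v_i$ over $Q_j$, the series $c_ju_1P_1+c_j'u_2P_2$ vanishes to order at least $b(v_i)$ at $t=\tau_i$.

Indeed, $(*)$ gives (2.5) in $K[[s,t]]$. The quotients $u_j$ are units, since they reduce to $\ell_j(\xi)$ at $s=0$. After the substitution $t\mapsto t+\tau_0$, formula (2.6) gives a wedge with the chosen special arc and with generic arc in $X_\infty(v_0)$.

Condition $(*)$ consists of $(r-2)d=n-1$ equations. It is empty if $d=0$. Assume $d\ge1$, and let $\Phi$ realize the decomposition.

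*Case 1: $b(v)=0$.* Choose a coordinate $t'$ on the source of $\Phi$ such that $\Phi(\infty)=[\xi(0)]$. Substitute
$$t=\varepsilon t',\qquad\tau_i=\varepsilon\theta_i',$$
and divide the series in $(*)$ by $\varepsilon^d$. Fix $\theta_i'=\theta_i$ for two indices.

*Case 2: $b=b(v)>0$.* Let $i_*$ be the exceptional index, and let $\kappa$ be the ramification index at $\theta_{i_*}$. Then $v_{i_*}$ lies over $Q_1$ and has height $\kappa+b$. Choose $t'$ so that $\theta_{i_*}=\infty$ and $(\ell_1/\ell_2)\circ\Phi$ has leading term $u_1(0)u_2(0)^{-1}t'^{-\kappa}$ there. Substitute
$$\rho=\varepsilon^{\kappa+b},\qquad t=\rho t',\qquad\tau_{i_*}=-\varepsilon^\kappa,\qquad\tau_i=\rho\theta_i'\quad(i\ne i_*).$$
We have $(t-\tau_{i_*})^{\kappa+b}=\rho^\kappa(1+\varepsilon^bt')^{\kappa+b}$, so we may divide the series in $(*)$ by $\rho^d$. Fix $\theta_i'=\theta_i$ for one index $i\ne i_*$.

In both cases we obtain $n-1$ formal equations in $n$ variables, namely $\varepsilon$ and the $n-1$ remaining differences $\theta_i'-\theta_i$. For $\varepsilon=0$, the equations say that the rational function
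$$\frac{u_1(0)}{u_2(0)}\cdot\frac{\prod_{v_i\text{ over }Q_1}(t'-\theta_i')^{b(v_i)}}{\prod_{v_i\text{ over }Q_2}(t'-\theta_i')^{b(v_i)}},$$
with $i_*$ omitted in Case 2, defines a map with the same ramification over the marked points as $\Phi$. Thus $\theta'=\theta$ is a solution.

This solution is isolated among those with $\varepsilon=0$. Any such map is unramified outside the marked points, and there are only finitely many covers of degree $d$ with that property. Our normalizations leave finitely many choices of coordinate on each cover.

By Krull's theorem there is therefore a formal curve of solutions with $\varepsilon\ne0$. Along it the $\tau_i$ are distinct, as required. ∎

The next lemma supplies the opposite estimate. Let $F\supset k$ be a complete algebraically closed field with a nontrivial non-archimedean absolute value that is trivial on $k$. Let $\mathcal O$ be its valuation ring and $K$ its residue field.

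**Lemma 2.6.** *Let $\xi\in\mathcal O[[t]]^2$ satisfy $\ell_j(\xi)=u_jP_j$ for all $j$. Suppose that the $u_j$ are units and the $P_j$ are pairwise coprime monic polynomials with all roots in the open unit disc. Assume $d=\min\deg P_j\ge1$. Then $\prod P_j$ has at least $(r-2)d+2$ distinct roots.*

*If equality holds, there is a morphism $\Phi:\mathbb P^1\to\mathbb P^1$ of degree $d$ whose fibre over each $Q_j$ is in bijection with the roots of $P_j$. The multiplicities equal the ramification indices, except for at most one root, whose multiplicity is larger.*

*Proof.* We use induction on $d$. The reduction of $\xi$ is $t^d\xi^0$ with $\xi^0(0)\ne0$. Let $Q=[\xi^0(0)]\in\mathbb P^1(K)$, and number the marked points so that $Q\ne Q_2,\dots,Q_r$. Then $\deg P_2=d$. Lift an equation of $Q$ to a linear form $\ell$ over $\mathcal O$, taking $\ell=\ell_1$ if $Q=Q_1$. Put $\psi=\ell(\xi)/\ell_2(\xi)$.

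Let $\tau$ be a root of some $P_j$ with $Q_j\ne Q$. Consider the Gauss norm of $\psi$ on the disc with centre $\tau$ and radius $\rho<1$. It is at least $1$ for small $\rho$. It is less than $1$ for $\rho$ near $1$, because the reduction of $\ell(\xi)$ is divisible by $t^{d+1}$.

Let $D$ be the largest of these closed discs on which the norm equals $1$. Its radius lies in $|F^*|$, since the norm is piecewise monomial in $\rho$. By maximality, the discs obtained from different roots are equal or disjoint.

Rescale $D$ to the unit disc and normalize $\xi$ to have Gauss norm one. Its reduction is $\gamma\xi'$, where $\gamma$ is a polynomial and $\xi'$ is a pair of coprime polynomials. Let $\Phi$ be the map defined by $\xi'$.

The reduction of $\psi$ is nonzero. It vanishes at infinity, because the norm drops on slightly larger discs. Hence $\delta=\deg\Phi\ge1$ and $\Phi(\infty)=Q$. Counted with multiplicity, $D$ contains $d_D=\delta+\deg\gamma$ roots of $P_2$, and $\sum_Dd_D=d$.

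On the residue class of $\theta\in K$ in $D$, Weierstrass preparation puts $\xi$ in the form of the lemma, with $d$ replaced by $\operatorname{ord}_\theta\gamma<d$. If $\gamma(\theta)=0$, the class contains at least $(r-2)\operatorname{ord}_\theta\gamma+2$ distinct roots, by induction. If $\Phi(\theta)$ is marked, it contains at least one root.

By Riemann–Hurwitz, the marked points have at least $(r-2)\delta+2$ preimages under $\Phi$. So the number of distinct roots in $D$ is at least
$$(r-2)d_D+2\quad\text{if }Q\ne Q_1,\qquad\qquad(r-2)d_D+1\quad\text{if }Q=Q_1.$$
The inequality is strict if $\gamma$ is nonconstant.

If $Q=Q_1$, then $\deg P_1>d$, while each $D$ contains fewer than $d_D$ roots of $P_1$, counted with multiplicity. So at least one root lies outside all the discs. Summing over $D$ proves the inequality in both cases.

Suppose equality holds. Then there is one disc, $\gamma$ is constant, and $\Phi$ has degree $d$ and is branched only over the marked points. Each finite preimage of a marked point corresponds to exactly one root, whose multiplicity is the ramification index.

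If $Q\ne Q_1$, there are no other roots. If $Q=Q_1$, there is exactly one, and we match it with $\infty$. Its multiplicity exceeds the ramification index by $\deg P_1-d$. Finally, $\Phi$ can be defined over $k$, because its branch points are $k$-points. ∎

Write $v'\rightsquigarrow v$ if some point of $X_\infty(v')$ specializes to some point of $X_\infty(v)$. This implies $v\ge v'$.

**Proposition 2.7.** *If $0\ne v'\rightsquigarrow v$, there is a chain from $v'$ to $v$ as in Theorem 1.3.*

*Proof.* We use induction on $v(g_0)-v'(g_0)$. By (2.2), we may assume that $v'\ne v$ and that no third element $v''$ satisfies $v'\rightsquigarrow v''\rightsquigarrow v$.

*Step 1: a wedge.* Realize the specialization by a valuation ring $V$ and a map $R\to V[[t]]$. The coefficients of the image of $g_0$ in degrees less than $v(g_0)$ generate a nonzero proper ideal $(c)$. The ring
$$\Big(V\big/\bigcap_i(c^i)\Big)_{\sqrt{(c)}}$$
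is a valuation ring of rank one. By (2.2), its special arc has order vector $v$. Its generic arc has a different order vector, which must be $v'$ by our assumption. Passing to the completed algebraic closure gives $R\to\mathcal O[[t]]$.

*Step 2: its terms.* Let $\tau_0=0,\tau_1,\dots,\tau_n$ be the distinct zeros of $g_0$ in the open unit disc. Expansion at $\tau_i$ gives an $F$-arc with order vector $v_i\in\mathcal C\setminus\{0\}$, and $v_0=v'$.

By Weierstrass preparation, every monomial has the form (2.6). Reducing modulo the maximal ideal gives
$$v+d\,\mathbf e=v_0+\dots+v_n,\qquad d=\min\deg P_j.$$
Applying (2.6) to the ratios $\ell_j/\ell_2$ gives $\xi$ with $\ell_j(\xi)=u_jP_j$ and all $u_j$ units.

If $d=0$, then $v=v'+(v-v')$ is a decomposition of degree zero. Suppose $d\ge1$. Lemma 2.6 gives $n\ge(r-2)d+1$. If equality holds, no term is horizontal, and the lemma shows that the decomposition is realizable.

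*Step 3: excluding $n\ge(r-2)d+2$.* Replace $u_1,u_2$ by their remainders modulo $t\prod P_j$. This preserves the divisibility conditions and the values $u_j(0)$, so it gives an $\mathcal O$-point of $Z$. At its special point $z_0$, all the $\tau_i$ vanish.

Let $Z'$ be a component containing this $\mathcal O$-point. None of $\tau_1,\dots,\tau_n$ vanishes identically on $Z'$, so its generic arc has order vector $v'$.

By (2.7), a component of $Z'\cap\{\tau_1=0\}$ through $z_0$ has dimension at least $2\nu+1$. Hence some $\tau_i$ does not vanish identically on it. Its generic arc has an order vector $v''$ different from both $v'$ and $v$, and $v'\rightsquigarrow v''\rightsquigarrow v$. This contradicts our assumption. ∎

*Proof of Theorem 1.3.* An inclusion $N_v\subset N_{v'}$ implies $v'\rightsquigarrow v$. This gives a chain by Proposition 2.7, and a chain gives the inclusion by Proposition 2.5. All three conditions are therefore equivalent. ∎

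*Proof of Theorem 1.2(a).* Let $v$ be singular. If $N_v$ is not a component of $X_\infty^s$, then $N_v\subset N_{v'}$ for some singular $v'\ne v$. Every member of a chain from $v'$ to $v$ is singular, by (2.1). The last step of the chain is a singular decomposition of $v$.

Conversely, take a decomposition (1.2) with $v_0$ singular, whether realizable or not. Choose a component $Z'$ of $Z$ through a point where all the $\tau_i$ vanish. By (2.7), some $\tau_i$ does not vanish identically on $Z'$.

The generic arc of $Z'$ therefore has an order vector $v'\ne v$ with $v'\ge v_0$ and $v'\rightsquigarrow v$. So $v'$ is singular. By the equivalence just proved, $N_v\subsetneq N_{v'}$, and $v$ is not a Nash valuation. ∎

## 3. Proof of the bijectivity of the Nash map for the hypersurfaces $S(\mathbf p,h_q)$

Put $X=S(\mathbf p,h_q)$. Its singular locus lies in $\{x=y=0\}$, which has codimension two in $X$. So $X$ is normal. The group
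$$H=\{(t_0,\dots,t_m)\in\mathbb G_m^{m+1}:t_0^q=t_1^{p_1}\cdots t_m^{p_m}\}$$
acts on $X$, with $t_0$ scaling $x,y$ and $t_i$ scaling $z_i$. Its identity component acts with complexity one.

Two cases are already known. If $q=2$, then $X$ is toric and [IK03] applies. If $q\ge3$ and $g=\gcd(q,p_1,\dots,p_m)>1$, the quotient curve is a cyclic cover of $\mathbb P^1$ of degree $g$, totally ramified at $q$ points. Its genus is $(g-1)(q-2)/2>0$, so [BLM22] applies.

Assume now that $q\ge3$ and $g=1$. Then $T=H$ is a torus. Write $h_q=\prod_{j=1}^q\ell_j$, and mark the $r=q$ roots. The open set $\{z_1\cdots z_m\ne0\}$ is a $T$-torsor over $C^\circ$, and is therefore trivial. The generators $z_i$ and $\ell_j(x,y)$ of $R$ are units on it, so they are monomials up to constants. No further marked points are needed.

The monoid $\mathcal C_j$ consists of the pairs
$$(\zeta,\eta)\in\mathbb N^m\times\mathbb N\quad\text{with}\quad b=\mathbf p\cdot\zeta-q\eta\ge0.$$
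Such a valuation takes the value $\zeta_i$ on $z_i$, the value $\eta+b$ on $\ell_j(x,y)$, and the value $\eta$ on the other factors of $h_q$. By the Jacobian criterion, it is singular exactly when
$$\eta\ge1\qquad\text{and}\qquad\sum_{\zeta_i>0}p_i\ge2. \tag{3.1}$$

**Proposition 3.1.** *If $v=(\zeta,\eta)\in\mathcal C_1$ has a singular decomposition, it has a singular cyclic one.*

*Proof.* A decomposition of degree zero is cyclic. One of degree one has $r$ terms, with exactly one over each marked point, so it is also cyclic.

Let $d\ge2$, and write $v_i=(\zeta^{(i)},\eta^{(i)})$ with $v_0$ singular. Then $\zeta=\sum\zeta^{(i)}$ and
$$n=(q-2)d+1\ge2q-3\ge q.$$
By the pigeonhole principle, some nonempty subfamily of $\zeta^{(1)},\dots,\zeta^{(n)}$ has a sum $\zeta''$ such that $q$ divides $\mathbf p\cdot\zeta''$. Put
$$\zeta'=\zeta-\zeta'',\qquad\eta'=\min\big(\eta,\lfloor\mathbf p\cdot\zeta'/q\rfloor\big),\qquad\eta''=\eta-\eta'.$$

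Since $\lfloor\mathbf p\cdot\zeta'/q\rfloor+\mathbf p\cdot\zeta''/q=\lfloor\mathbf p\cdot\zeta/q\rfloor\ge\eta$, both $(\zeta',\eta')$ and $(\zeta'',\eta'')$ are nonzero elements of $\mathcal C_1$.

We have $\zeta'\ge\zeta^{(0)}$ coordinatewise, and $\mathbf p\cdot\zeta^{(0)}\ge q\eta^{(0)}\ge q$. Also $\eta\ge1$, because $v$ is singular. Hence $\eta'\ge1$, and $(\zeta',\eta')$ is singular by (3.1). These two elements form a singular decomposition of degree zero. ∎

*Proof of Theorem 1.1.* An essential divisor is $T$-essential. By Theorem 1.2(b), it is a singular element of $\mathcal C$ with no singular cyclic decomposition. By Proposition 3.1 it has no singular decomposition at all. By Theorem 1.2(a) it is a Nash valuation. ∎

## 4. Two examples

**Example 4.1.** Let $X=\{z_1z_2=x^2-y^5\}$, the counterexample of [JK13]. There are three marked points, one for each monomial of the equation.

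Record a valuation by its values on $(z_1,z_2,x,y)$. A vector in $\mathbb N^4$ belongs to $\mathcal C$ when the least of its values on the three monomials is attained at least twice. It is singular when all its entries are positive.

The only singular element strictly below $v=(2,2,2,1)$ is $(1,1,1,1)$. The only singular decomposition of $v$ has degree two, with terms
$$(1,1,1,1),\quad(0,0,1,0),\quad(1,0,0,0),\quad(0,1,0,0)$$
of heights $3,2,1,1$. It is not cyclic, because its two terms of height one differ. So $v$ is $T$-essential but is not a Nash valuation, in agreement with [JK13].

**Example 4.2.** Let $X\subset\mathbb A^6\times\mathbb G_m^2$ be the normal hypersurface
$$x_5^3x_6=w_1x_1^2x_2^2-w_2x_3^2x_4^2.$$
Let $v\in\mathcal C$ take the value $1$ on every $x_i$. The six prime divisors $E_i=\{x_i=0\}$ form a decomposition of $v$ of degree four. Their heights over the three marked points are $(2,2)$, $(2,2)$ and $(3,1)$. This is the classical example of ramification data that satisfy the Riemann–Hurwitz formula but come from no cover.

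Although $E_5$ is a term, $N_v\not\subset N_{E_5}$. Otherwise the specialization would be realized over a valuation ring with algebraically closed fraction field. Extracting square roots of $w_1$ and $w_2$ would give
$$x_5^3x_6=(A-B)(A+B),\qquad A=\sqrt{w_1}\,x_1x_2,\quad B=\sqrt{w_2}\,x_3x_4.$$
Both factors have order $2$ on the special arc. On the generic arc $A$ is a unit, so the factors have orders $0$ and $3$. This is impossible, since orders cannot decrease under specialization.
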